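# Peel and branch: Fixed-parameter tractable and minimax optimal neighbourhood selection in structural equation models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Best subset selection and KL-BSS find the $s$ parents of a node among $d$ covariates by searching about $d^s$ supports. Faster methods need conditions, such as a restricted eigenvalue, that structural equation models (SEM) often violate. We show that acyclicity can replace these conditions. Consider a Gaussian SEM with an arbitrary unknown graph, noise variances at least $\sigma_{\min}^2$, and marginal variances at most $\kappa\sigma_{\min}^2$. We determine the minimax sample size for weak signals. In contrast to general designs, the eigenvalue that governs identifiability does not multiply $\log d$. We give an estimator that attains this rate in time $(2s\log\kappa)^{O(s)}\mathrm{poly}(n,d)$, after a burn-in that does not depend on the noise in the response. For general designs the same task is W[1]-hard. For fixed $s$ and $\kappa$, no eigenvalue assumption is needed, and the sharp recovery threshold over all SEM equals the threshold for independent covariates.

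## 1 Introduction

Many methods for learning a directed graphical model select the parents of each node from a set of non-descendants. In a linear SEM this is support recovery in the model

$$Y=X^\top\beta+\epsilon,\qquad X\sim\mathcal N(0,\Sigma),\quad \epsilon\sim\mathcal N(0,\sigma^2),\quad X\perp\!\!\!\perp\epsilon, \tag{1}$$

where $X$ is itself generated by an unknown SEM. Gao, Tai and Aragam (2023) asked whether this hidden structure makes the problem easier than regression with a general design. Their estimator, KL-BSS, replaces the eigenvalue governing best subset selection (BSS) by a larger one. It still searches all supports, and their optimality theorem for SEM assumes that this eigenvalue is comparable to $\sigma_{\min}^2$. They left efficient algorithms as an open problem. What remains is the following question:

> *How hard is neighbourhood selection, statistically and computationally, in an arbitrary SEM?*

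This paper shows that it is easier than the general problem in both senses.

### 1.1 Overview

**Example 1.** Let $X_1,\dots,X_s$ be independent standard normal parents of $Y$. For $j>s$ let $X_j=s^{-1/2}\sum_{i\le s}X_i+\epsilon_j$, with standard normal noise. All variances are at most 2. However,
$$\operatorname{var}\Big(\sum_{i\le s}X_i-\frac{\sqrt s}{d-s}\sum_{j>s}X_j\Big)=\frac{s}{d-s}.$$
So the restricted eigenvalue is at most $1/(d-s)$, and the usual guarantees for the thresholded Lasso are vacuous when $n\ll d$.

The children in this example hide the parents, but nothing hides the children. In any set of nodes of a DAG, the last one has a noise term that is independent of all the others. Its coefficient can therefore be tested. If the coefficient is zero, the node can be discarded and the argument repeated.

Two obstacles remain. First, the order is unknown and usually unidentifiable. We show that any order in which such tests exist will do, and that one can be found greedily. Second, a true parent cannot be discarded, and it may hide nodes that come before it. We show by a determinant argument that $s$ parents hide only a few nodes, however large $d$ is. Branching on those nodes gives a small search tree. The same determinant argument bounds the number of supports that nearly fit the data, and this gives the minimax rate.

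### 1.2 Contributions

1. A screening algorithm returns a list that contains the true support and whose length does not depend on $d$ (Theorem 4.1). It needs no eigenvalue, degree or faithfulness condition.
2. We find the minimax sample size over SEM with separation $\lambda$ (Theorems 4.2 and 4.3). In units of $\sigma^2/\beta_{\min}^2$ it is at most of order $\log d/\sigma_{\min}^2+\log(s\log\kappa)/\lambda$, compared with $\log d/\lambda$ for general designs.
3. For fixed $s$ and $\kappa$, the threshold over all SEM is exactly $2\sigma^2\log d/(\sigma_{\min}^2\beta_{\min}^2)$. It is attained in polynomial time, with an exponent independent of $s$ (Corollary 4.4).
4. Under standard complexity assumptions, no such algorithm exists for general designs, and even in SEM the running time cannot be polynomial in $s$ (Theorem 5.1).

### 1.3 Related work

For general designs, Wainwright (2009) and Gao and Aragam (2025) show that the optimal sample size is proportional to $\log d$ divided by an eigenvalue. Zhang, Wainwright and Jordan (2014) and Gao and Aragam (2025) show that efficient sparse estimators must also pay for the restricted eigenvalue.

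Efficient algorithms for ill-conditioned designs are known under small treewidth, few outlying eigenvalues or few latent factors (Kelner et al., 2021, 2023, 2024), and for random supports (Chandrasekaran et al., 2025). These results mainly concern prediction error. Here the graph and the support are arbitrary, and the goal is exact recovery.

The closest algorithmic work is by Daskalakis, Kandiros and Yao (2025), who learn sparse equal-variance DAGs with bounded variances in polynomial time. Their sample size is proportional to $\tau^3$, where $\tau=1+\max_j\sum_k b_{jk}^2$. In Example 1, $\tau=d/s$. Corollary 4.5 removes this dependence. Shin et al. (2026) estimate the order and parents of a sparse DAG without irrepresentability. In our main theorems the graph on the covariates may be dense, and its order need not be identifiable.

Several ingredients are borrowed. The test vectors are the projection directions of the debiased Lasso (Zhang and Zhang, 2014; Javanmard and Montanari, 2014). Greedy ordering and successive elimination appear in signal detection (Wolniansky et al., 1998) and in DAG learning (Ghoshal and Honorio, 2018). The determinant potential comes from online regression (Azoury and Warmuth, 2001). The final tournament is that of KL-BSS.

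### 1.4 Outline of the paper

Section 2 defines the model and Section 3 the estimator. Section 4 states the guarantees and Section 5 the hardness results. Appendices A–E contain the proofs.

### 1.5 Notation

The letters $C,c,C_0$ denote positive absolute constants. We use $(X,Y)$ both for the random variables and for $n$ independent observations. The projection onto the orthogonal complement of the columns $X_W$ is $\Pi_W^\perp$. Throughout, $\delta\in(0,1/2]$.

## 2 Preliminaries

### 2.1 Graphical models

A Gaussian SEM on a DAG is given by $X_j=\sum_{k\in\mathrm{pa}(j)}b_{kj}X_k+\epsilon_j$, with independent centred Gaussian noises. For $\kappa\ge3$, let $\Omega$ be the set of covariances of all such models, on any DAG, that satisfy

$$\operatorname{var}(\epsilon_j)\ge\sigma_{\min}^2,\qquad \operatorname{var}(X_j)\le\kappa\sigma_{\min}^2\qquad\text{for all }j.$$

The parameter $\kappa$ is not a condition number. It is bounded in Example 1, where the condition number grows like $d^2$.

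### 2.2 Problem setup

Let $s\le d/2$, and let $\Theta$ be the set of vectors with exactly $s$ nonzero entries, each of magnitude at least $\beta_{\min}$. Write $S_*=\operatorname{supp}(\beta)$. For supports $S,T$ of size $s$, define

$$\mathcal A(T\mid S)=\{\alpha:\operatorname{supp}(\alpha)\subseteq T,\ |\alpha_j|\ge\beta_{\min}\text{ for }j\in T\setminus S\},$$

$$\Delta(T)=\min_{\alpha\in\mathcal A(T\mid S_*)}(\beta-\alpha)^\top\Sigma(\beta-\alpha).$$

Call $(\beta,\Sigma)$ **$\lambda$-separated** if $\Delta(T)\ge\lambda\beta_{\min}^2|T\setminus S_*|$ for all $T$. This holds if $\Sigma\succeq\lambda I$, or more generally if the KL-BSS eigenvalue is at least $\lambda$. For $0<\lambda\le\sigma_{\min}^2$, let $\mathcal M(\lambda)$ be the set of $\lambda$-separated pairs in $\Theta\times\Omega$.

Some separation is automatic.

**Lemma 2.1.** *Let $\lambda_0=\sigma_{\min}^2\kappa^{-2s}/e$ and $\Sigma\in\Omega$. Every principal submatrix of size at most $2s$ has smallest eigenvalue at least $\lambda_0$. Hence $\mathcal M(\lambda_0)=\Theta\times\Omega$.*

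*Proof.* A principal minor of size $m$ is a product of conditional variances taken in topological order, so it is at least $\sigma_{\min}^{2m}$. The trace is at most $m\kappa\sigma_{\min}^2$. By the AM–GM inequality, the product of the $m-1$ largest eigenvalues is at most $e(\kappa\sigma_{\min}^2)^{m-1}$. ∎

## 3 Peel and branch: Support recovery in SEM

Rescale so that $\sigma_{\min}=1$, and put $x_j=X_j/\sqrt n$ and $y=Y/\sqrt n$. The algorithm takes a tolerance $\theta\in(0,1/10]$ and a range parameter $R\in[1,R_0]$, where

$$G=4s\sqrt\kappa/\theta,\qquad R_0=sG^s.$$

Call $R$ **valid** if $R\ge\|\beta\|_1/\beta_{\min}$ or $R=R_0$. In particular, $R_0$ is valid for every $\beta$. For a large constant $C_0$, set

$$M=\Big\lceil C_0\frac s\theta\log\frac{s\kappa R}{\theta}\Big\rceil,\qquad \gamma=\frac{\theta}{2R\sqrt M},\qquad \eta=\frac{\gamma}{2\sqrt\kappa}.$$

### 3.1 Ordering the covariates

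**Algorithm 1 (Peel).** Start with $H=[d]$. While $H$ is nonempty, find $j\in H$ and $u_j\in\mathbb R^n$ such that

$$\|u_j\|\le1,\qquad \langle u_j,x_j\rangle\ge1-\theta,\qquad |\langle u_j,x_l\rangle|\le\gamma\quad\text{for all }l\in H\setminus\{j\}, \tag{2}$$

and remove $j$ from $H$. Abort if there is no such pair. Finally, relabel the covariates in order of removal, so that the last condition in (2) holds for all $l>j$.

This takes at most $d^2$ convex programs and does not use $Y$. The resulting order need not be topological.

### 3.2 Finding one more parent

Let $F$ be a set of parents already found. The next step corrects each $u_j$ to be exactly orthogonal to their columns, and flags $j$ when the correction is too costly.

**Algorithm 2 (Branch).** Input: $F\subseteq[d]$ with $|F|<s$.

1. Let $B$ have orthonormal columns spanning $\{x_l:l\in F\}$. Set $U=\eta B$.
2. For each $j\notin F$, in increasing order:
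   - Let $c$ be the minimum-norm solution of $B^\top Uc=B^\top u_j$, and put $z_j=u_j-Uc$.
   - If $\|c\|\le1$ and $\|z_j\|^2\le1+\theta$, *accept* $j$ and record $t_j=|\langle z_j,y\rangle|$.
   - Otherwise *flag* $j$ and append $u_j$ to $U$ as a new column.
3. Call an accepted $j$ a *jump* if $t_j$ exceeds $1+\theta$ times the largest earlier recorded value, taken as zero if there is none.
4. Return the flagged indices and the last $M$ jumps.

When $F$ is empty, $z_j=u_j$.

### 3.3 The proposed estimator

Grow a tree of depth $s$ from the root $\emptyset$. The children of $F$ are the sets $F\cup\{j\}$ for $j$ returned by Branch$(F)$. Let $\mathcal L$ be the list of all sets in the tree.

To choose among the members of size $s$, define
$$Q(T\mid S)=\min_{\alpha\in\mathcal A(T\mid S)}\|Y-X\alpha\|^2,$$
and say that $S$ **beats** $T$ if $Q(S\mid T)<Q(T\mid S)$. Up to normalization, this is the comparison used by KL-BSS. Pass through the list, replacing the current candidate whenever it is beaten. The survivor is $\widehat S$.

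## 4 Analysis

### 4.1 A short list without eigenvalue conditions

Define the burn-in

$$N_0=C\theta^{-2}\min\big\{\kappa R^2M\log(d/\delta),\ d+\log(1/\delta)\big\}.$$

**Theorem 4.1.** *Let $\Sigma\in\Omega$. Let $\beta$ have at most $s$ nonzero entries, each of magnitude at least $\beta_{\min}$, and let $R$ be valid. Suppose that $n\ge N_0$ and*

$$(1-7\theta)\frac{\sqrt n\,\sigma_{\min}\beta_{\min}}{\sigma}\ \ge\ \sqrt{2\log(8sd/\delta)}+\sqrt{2\log(8s/\delta)}. \tag{3}$$

*Then $S_*\in\mathcal L$ with probability at least $1-\delta$. The list has at most $2(2M)^s$ members, and $\widehat S$ is computed in time $(s\theta^{-1}\log\kappa)^{O(s)}\mathrm{poly}(n,d)$.*

Running times are in the real-arithmetic model, with each convex program counted as polynomial time. If $\theta$ is constant and $\kappa\le d^{O(1)}$, the time is $s^{O(s)}\mathrm{poly}(n,d)$.

For constant $\theta$ and $\delta$, the burn-in is always $O(d)$. It is $O(\log d)$ for fixed $s$ and $\kappa$. When the nonzero coefficients have comparable magnitudes, it is $O(\kappa s^3\log(s\kappa)\log d)$.

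### 4.2 The minimax sample size

Define

$$\rho=\frac{\sigma_{\min}^2}{\lambda},\qquad \ell=1+\frac{\log\kappa}{\log(1+\rho)},\qquad D=\min\{d,s\ell\}.$$

**Theorem 4.2.** *Let $(\beta,\Sigma)\in\mathcal M(\lambda)$ and suppose that*

$$n\ \ge\ C\,\frac{\sigma^2}{\beta_{\min}^2}\Big(\frac{\log(d/\delta)}{\sigma_{\min}^2}+\frac{\log(D/\delta)}{\lambda}\Big)+Cs\log\frac{ed}{s}+C\log\frac1\delta. \tag{4}$$

*Then $S_*$ beats every other support of size $s$ with probability at least $1-\delta$. If also $n\ge N_0$, with $\theta=1/10$ and $R$ valid, then $\widehat S=S_*$ with probability at least $1-2\delta$.*

**Theorem 4.3.** *Let $s\ge2$ and $\kappa\ge18\rho^2$, and put*

$$n_*=\frac{\sigma^2}{\beta_{\min}^2}\Big(\frac{\log d}{\sigma_{\min}^2}+\frac{\log D}{\lambda}\Big).$$

*If $n\le cn_*$, every estimator has error probability at least $1/4$ at some point of $\mathcal M(\lambda)$. This remains true if one also requires $\Sigma\succeq\lambda I$.*

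For weak signals, meaning $s\sigma_{\min}^2\beta_{\min}^2\le\sigma^2$, the first term of (4) dominates. In the range of Theorem 4.3 the minimax sample size is therefore of order $n_*$. The estimator $\widehat S$ attains it whenever $N_0\lesssim n_*$.

### 4.3 Comparison with independent covariates

**Corollary 4.4.** *Fix $s$, $\kappa$ and $a\in(0,1)$. Let $d\to\infty$ and $\sigma_{\min}\beta_{\min}/\sigma\to0$, and put*

$$n_0=\frac{2\sigma^2\log d}{\sigma_{\min}^2\beta_{\min}^2}.$$

*If $n\ge(1+a)n_0$, the estimator $\widehat S$, run with sample splitting, has error probability tending to zero uniformly over $\Theta\times\Omega$. Its running time is polynomial, with an exponent independent of $s$, $\kappa$ and $a$. If $n\le(1-a)n_0$, no estimator is uniformly consistent over $\Theta$, even for $\Sigma=\sigma_{\min}^2I$.*

Thus the empty graph is least favourable to first order. Hubs, colliders and path cancellation do not change even the leading constant.

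### 4.4 Structure learning

**Corollary 4.5.** *Consider an SEM with unit noise variances, marginal variances at most $\kappa$, in-degrees at most $s$, and edge weights of magnitude at least $\beta_{\min}\in(0,1]$. Its DAG can be recovered with probability at least $1-\delta$ from $(Cs\kappa)^{Cs}\beta_{\min}^{-4}\log(d/\delta)$ samples, in time $(2s\log\kappa)^{O(s)}\mathrm{poly}(n,d)$. Neither the order nor a bound on out-degrees is needed.*

## 5 Computational complexity

The next result shows that the noise floor of an SEM is what makes the problem tractable.

**Theorem 5.1.** *Consider $\lambda$-separated instances with $\sigma=\beta_{\min}=1$ and $\lambda=1/(4s^3)$. Suppose that an algorithm recovers $S_*$ with probability at least $2/3$ from $n=\mathrm{poly}(d)$ samples.*

1. *If it does so in time $f(s)\mathrm{poly}(d)$ for all $\Sigma\succ0$ with diagonal entries $O(s\log d)$, then $k$-Clique has a randomized fixed-parameter algorithm.*
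2. *If it does so in time $\mathrm{poly}(d)$ for all $s$ and all $\Sigma\in\Omega$ with $\sigma_{\min}=1$ and $\kappa=\mathrm{poly}(n,d)$, then $\mathrm{NP}=\mathrm{RP}$.*

Exhaustive search solves all these instances from $O(s^3\log d)$ samples. Part 1 adapts standard encodings of clique as a sparse vector sum (Bhattacharyya et al., 2015; Gupte and Vaikuntanathan, 2021).

## 6 Conclusion

Unknown acyclic structure changes both the rate and the complexity of neighbourhood selection. A few true parents can hide only a few other nodes, and this limits both the number of competing supports and the search needed to find them.

The results have limitations. The estimator uses $s$ and bounds on $\beta_{\min}$, $\sigma_{\min}$ and $\kappa$. When $n\ll d$, its burn-in is polynomial in $\kappa$, and it is exponential in $s$ if the coefficients have unbounded range. The optimal burn-in for efficient algorithms remains open.

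## References

- Azoury, K. and Warmuth, M. (2001). Relative loss bounds for on-line density estimation with the exponential family of distributions. *Machine Learning* 43.
- Bhattacharyya, A., Gadekar, A., Ghoshal, S. and Saket, R. (2015). On the hardness of learning sparse parities. arXiv:1511.08270.
- Chandrasekaran, G., Meka, R. and Stavropoulos, K. (2025). Sparse linear regression is easy on random supports. arXiv:2511.06211.
- Daskalakis, C., Kandiros, V. and Yao, R. (2025). Learning Gaussian DAG models without condition number bounds. arXiv:2511.06164.
- Davidson, K. and Szarek, S. (2001). Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces* I.
- Gao, M. and Aragam, B. (2025). Optimality and computational barriers in variable selection under dependence. arXiv:2510.03990.
- Gao, M., Tai, W. M. and Aragam, B. (2023). KL-BSS: Rethinking optimality for neighbourhood selection in structural equation models. arXiv:2306.02244.
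- Ghoshal, A. and Honorio, J. (2018). Learning linear structural equation models in polynomial time and sample complexity. *AISTATS*.
- Gupte, A. and Vaikuntanathan, V. (2021). The fine-grained hardness of sparse linear regression. arXiv:2106.03131.
- Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. *JMLR* 15.
- Kelner, J., Koehler, F., Meka, R. and Rohatgi, D. (2021). On the power of preconditioning in sparse linear regression. arXiv:2106.09207.
- Kelner, J., Koehler, F., Meka, R. and Rohatgi, D. (2023). Feature adaptation for sparse linear regression. arXiv:2305.16892.
- Kelner, J., Koehler, F., Meka, R. and Rohatgi, D. (2024). Lasso with latents. arXiv:2402.15409.
- Shin, D., Kang, B., Lee, I. and Park, G. (2026). Hold-out scoring for efficient Gaussian DAG learning. arXiv:2610.02785.
- Valiant, L. and Vazirani, V. (1986). NP is as easy as detecting unique solutions. *Theoretical Computer Science* 47.
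- Wainwright, M. (2009). Information-theoretic limits on sparsity recovery in the high-dimensional and noisy setting. *IEEE Trans. Inf. Theory* 55.
- Wolniansky, P., Foschini, G., Golden, G. and Valenzuela, R. (1998). V-BLAST. *Proc. ISSSE*.
- Zhang, C.-H. and Zhang, S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. *JRSS B* 76.
- Zhang, Y., Wainwright, M. and Jordan, M. (2014). Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. *COLT*.

---

In all appendices we rescale so that $\sigma_{\min}=1$.

## Appendix A. Proof of Theorem 4.1

### A.1 Peeling succeeds

**Lemma A.1.** *If $n\ge N_0$, then with probability at least $1-\delta/2$ we have $\|x_j\|\le2\sqrt\kappa$ for all $j$, and Algorithm 1 does not abort.*

*Proof.* Either term in $N_0$ gives $n\gtrsim\theta^{-2}\log(d/\delta)$, so the norm bounds follow from $\chi^2$ concentration.

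Fix a topological order. It suffices to find, for each $j$, a unit vector $u$ with $\langle u,x_j\rangle\ge1-\theta$ and $|\langle u,x_l\rangle|\le\gamma$ for all predecessors $l$ of $j$. The topologically last element of any $H$ then satisfies (2), whatever choices the algorithm has made so far. Let $e_j\in\mathbb R^n$ be the noise vector of node $j$.

Suppose that the first term attains the minimum in $N_0$, so that $n\gtrsim\kappa\gamma^{-2}\log(d/\delta)$. Take $u=e_j/\|e_j\|$. The predecessor columns and $X_j-e_j$ are independent of $u$. After division by $\sqrt n$, their inner products with $u$ are centred Gaussians of variance at most $\kappa/n$. By a union bound, all these inner products are at most $\gamma\le\theta/2$ in magnitude, and $\|e_j\|/\sqrt n\ge1-\theta/2$ for all $j$. This gives the claim.

Otherwise $n\gtrsim\theta^{-2}(d+\log(1/\delta))$. Take $u$ to be the normalized residual of $x_j$ after regression on its $k<d$ predecessors. It is exactly orthogonal to them, and $\langle u,x_j\rangle^2$ has the law of $\operatorname{var}(\epsilon_j)\chi^2_{n-k}/n$. With the required probability, this is at least $(1-\theta)^2$ for all $j$. ∎

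For the rest of this appendix, condition on a design satisfying Lemma A.1 and label the covariates in order of removal.

### A.2 Few indices are flagged

**Lemma A.2.** *Branch$(F)$ flags at most $M-s$ indices. For every accepted $j$, the vector $z_j$ is orthogonal to $x_l$ for all $l\in F$, and*

$$|\langle z_j-u_j,x_j\rangle|\le\theta/R,\qquad |\langle z_j,x_l\rangle|\le\theta/R\quad\text{for all }l>j. \tag{5}$$

*Proof.* The case $F=\emptyset$ is immediate. Otherwise let $f\le s$ be the number of columns of $B$, and put

$$V=B^\top U,\qquad \mathrm{RSS}(U)=\min_{P\in\mathbb R^{n\times f}}\|U-PV\|_{\mathrm F}^2.$$

Initially $VV^\top=\eta^2I_f$ and $\mathrm{RSS}=0$. At index $j$, write $g=B^\top u_j$. Then $c=V^\top(VV^\top)^{-1}g$, and $Uc$ is the least squares prediction of $u_j$ from $g$. Put $h_j=\|c\|^2=g^\top(VV^\top)^{-1}g$.

When $u_j$ is appended, the matrix determinant lemma and the recursive least squares identity give the updates

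$$\det(VV^\top)\mapsto(1+h_j)\det(VV^\top),\qquad \mathrm{RSS}\mapsto\mathrm{RSS}+\frac{\|z_j\|^2}{1+h_j}.$$

Let $J$ be the number of flagged indices. At the end, the choice $P=B$ shows that $\mathrm{RSS}\le J$. Also $\operatorname{tr}(VV^\top)\le f\eta^2+J$. Summing over flagged indices, we obtain

$$\sum_j\frac{\|z_j\|^2}{1+h_j}\le J,\qquad \sum_j\log(1+h_j)\le s\log\Big(1+\frac{J}{s\eta^2}\Big). \tag{6}$$

Every flagged index satisfies

$$\frac{\|z_j\|^2}{1+h_j}+3\log(1+h_j)\ge1+\theta.$$

If $h_j>1$, this follows from $3\log2>2$. If $\|z_j\|^2>1+\theta$, it follows from $1/(1+h)\ge1-\log(1+h)$.

Sum this inequality and apply (6). With $x=J/s$,

$$\theta x\le3\log(1+x/\eta^2)\le\frac{\theta x}{2}+3\log\frac{6}{\theta\eta^2}.$$

Hence $J\le(6s/\theta)\log(96\kappa R^2M/\theta^3)$. This is at most $M-s$ when $C_0$ is large enough.

Now let $j$ be accepted. The equation defining $c$ gives $B^\top z_j=0$. Each column of $U$ either has norm $\eta$ or equals $u_i$ for some $i<j$. In both cases its inner product with $x_l$ is at most $\gamma$ in magnitude for every $l\ge j$. There are at most $M$ columns, so $\|c\|_1\le\sqrt M$. Both quantities in (5) are therefore at most $\gamma(1+\sqrt M)\le\theta/R$. ∎

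Each node of the tree thus has at most $2M$ children. Since $R\le R_0$, we have $M\lesssim s^2\theta^{-1}\log(s\kappa/\theta)$. Each value of $Q$ is the minimum of at most $2^s$ convex quadratic programs, one for each sign pattern. This proves the bounds on the list size and the running time.

### A.3 Some branch finds a true parent

Let $F\subsetneq S_*$. There is a number $b\ge\beta_{\min}$ with three properties:

- Every $l\in S_*\setminus F$ is either *large*, meaning $|\beta_l|\ge b$, or *small*, meaning $|\beta_l|\le b/G$.
- At least one index is large.
- $\sum_{l\in S_*\setminus F}|\beta_l|\le Rb$.

If $R\ge\|\beta\|_1/\beta_{\min}$, take $b=\beta_{\min}$. If $R=R_0$, sort the remaining magnitudes in decreasing order. Let $b$ be the first one that is at least $G$ times its successor, or the last one if there is none. The largest magnitude is then at most $G^{s-1}b$.

Let $j_*(F)$ be the first large index in the order of removal. Define $F_0=\emptyset$ and $F_{i+1}=F_i\cup\{j_*(F_i)\}$, until $S_*$ is reached. These sets and their vectors $z_j$ depend only on $X$ and $\beta$. So the noise terms $\langle z_j,\epsilon\rangle/\sqrt n$ at accepted indices are centred Gaussians of variance at most $(1+\theta)\sigma^2/n$. Put

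$$\nu_0=\sigma\sqrt{\frac{2(1+\theta)\log(8sd/\delta)}{n}},\qquad \nu_1=\sigma\sqrt{\frac{2(1+\theta)\log(8s/\delta)}{n}}.$$

With probability at least $1-\delta/2$, all of these at most $sd$ noise terms are bounded in magnitude by $\nu_0$, and those at the indices $j_*(F_i)$ are bounded by $\nu_1$. Condition (3) gives $\nu_0+\nu_1\le(1-6\theta)\beta_{\min}$.

Work on this event, and fix $F=F_i$ and $j_*=j_*(F)$. We show that Branch$(F)$ returns $j_*$. This is clear if $j_*$ is flagged, so suppose that it is accepted.

For accepted $j$, split $\sum_l\beta_l\langle z_j,x_l\rangle$ into three parts:

- The indices in $F$ contribute zero.
- The small indices contribute at most $s(b/G)\cdot2\sqrt{\kappa(1+\theta)}\le\theta b$ in magnitude.
- The large indices are all at least $j_*$. By (5), they contribute at most $\theta b$ in magnitude if $j<j_*$. If $j=j_*$, they contribute $\beta_{j_*}\langle u_{j_*},x_{j_*}\rangle$, up to an error of $\theta b$.

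It follows that

$$t_j\le2\theta b+\nu_0<b\quad(j<j_*),\qquad t_{j_*}\ge(1-3\theta)b-\nu_1\ge3\theta b+\nu_0.$$

So $j_*$ is a jump. Every recorded value is at most $2\sqrt{\kappa(1+\theta)}\,Rb+\nu_0\le4\sqrt\kappa Rb$. Each later jump multiplies the running maximum by more than $1+\theta$. Hence there are at most $(2/\theta)\log(4\sqrt\kappa R/\theta)<M$ later jumps, and $j_*$ is returned.

By induction every $F_i$ is in the tree, including $S_*$. ∎

## Appendix B. Proof of Theorem 4.2

### B.1 Comparing two candidates

Let $\mathcal E$ be the event that $\|Xv\|^2\ge(n/4)v^\top\Sigma v$ for all $2s$-sparse $v$. The smallest singular value of an $n\times k$ standard Gaussian matrix is below $\sqrt n-\sqrt k-t$ with probability at most $e^{-t^2/2}$ (Davidson and Szarek, 2001). A union bound over supports gives $\mathbb P(\mathcal E)\ge1-\delta/2$ when $n\ge Cs\log(ed/s)+C\log(1/\delta)$.

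**Lemma B.1.** *Let $\Sigma\succ0$ and $|T\setminus S_*|=r\ge1$. Conditionally on any $X\in\mathcal E$, the probability that $S_*$ does not beat $T$ is at most $2^r\exp(-n\Delta(T)/(64\sigma^2))$.*

*Proof.* Let $W=S_*\cap T$, let $\alpha$ attain $Q(T\mid S_*)$, and put $a=\Pi_W^\perp X(\beta-\alpha)$. The coefficients on $W$ are unconstrained, so

$$Q(T\mid S_*)=\|a+\Pi_W^\perp\epsilon\|^2,\qquad Q(S_*\mid T)\le\|\Pi_W^\perp\epsilon\|^2.$$

For the same reason, $a=X(\beta-\alpha')$ for some $\alpha'\in\mathcal A(T\mid S_*)$. Hence $\|a\|^2\ge n\Delta(T)/4$.

Let $\Pi$ project onto the span of the $2r$ columns of $\Pi_W^\perp X_{S_*\triangle T}$. This span contains $a$. If $S_*$ does not beat $T$, then $\|a\|\le2\|\Pi\epsilon\|$. The claim follows from $\mathbb P(\chi^2_{2r}\ge x)\le2^re^{-x/4}$. ∎

### B.2 An SEM has few close alternatives

**Lemma B.2.** *Let $\Sigma\in\Omega$ and $t>0$, and put $Z_t=2s\log\kappa/\log(1+1/t)$. The number of supports $T$ with $|T\setminus S_*|=r$ and $\Delta(T)\le t\beta_{\min}^2/4$ is at most $d^{\,t}\,[2s(1+Z_t)]^r$.*

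*Proof.* Label the covariates in topological order. Write $\Sigma=LL^\top$, where $L$ is lower triangular and $L_{jj}\ge1$.

Fix $A\subseteq[d]$ with $|A|\le2s$. Let $\Gamma_j$ be the covariance of $(X_l)_{l\in A,\,l\ge j}$ given $X_1,\dots,X_{j-1}$. Empty determinants equal 1. There are two cases:

- If $j\in A$, then $\det\Gamma_j=L_{jj}^2\det\Gamma_{j+1}\ge\det\Gamma_{j+1}$.
- If $j\notin A$, then $\Gamma_j=\Gamma_{j+1}+ww^\top$ with $w=(L_{lj})_{l\in A,\,l>j}$. So $\det\Gamma_j=(1+h_j(A))\det\Gamma_{j+1}$, where $h_j(A)=w^\top\Gamma_{j+1}^{-1}w$.

Hadamard's inequality gives $\det\Gamma_1\le\kappa^{2s}$. Therefore the set

$$\mathcal Z(A)=\{j\notin A:h_j(A)\ge1/t\}$$

has at most $Z_t$ elements.

Now take $T$ as in the statement. Let $\alpha$ attain $\Delta(T)$, and put $v=\beta-\alpha$ and $q=L^\top v$. Then $\|q\|^2\le t\beta_{\min}^2/4$. Call $j\in T\setminus S_*$ *visible* if $|q_j|\ge\beta_{\min}/2$. At most $t$ indices are visible.

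Suppose that $j\in T\setminus S_*$ is not visible. Put $A=S_*\cup\{l\in T:l>j\}$, and let $v'=(v_l)_{l\in A,\,l>j}$. We have $q_j=L_{jj}v_j+w^\top v'$ and $|L_{jj}v_j|\ge\beta_{\min}$, so $|w^\top v'|\ge\beta_{\min}/2$. Also
$$v'^\top\Gamma_{j+1}v'=\sum_{i>j}q_i^2\le t\beta_{\min}^2/4.$$
By Cauchy–Schwarz, $h_j(A)\ge1/t$. That is, $j\in\mathcal Z(A)$.

To specify $T$, first choose $S_*\setminus T$, in at most $s^r$ ways. List $T\setminus S_*$ in decreasing order, and choose which positions in this list are visible, in at most $2^r$ ways. The visible indices have at most $d^{\,t}$ joint choices. Each other index lies in a set $\mathcal Z(A)$ determined by the indices listed before it, so it has at most $Z_t$ choices. ∎

### B.3 The union bound

Group the alternatives by $r=|T\setminus S_*|$ and $m=\lceil\Delta(T)/(\lambda\beta_{\min}^2)\rceil$. Separation gives $m\ge r\ge1$ and $\Delta(T)\ge m\lambda\beta_{\min}^2/2$. Let $N_{m,r}$ be the size of a group.

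Apply Lemma B.2 with $t=4m/\rho$. By concavity, $\log(1+\rho/(4m))\ge\log(1+\rho)/(4m)$, so $1+Z_t\le8ms\ell$. Using $m^r\le r!\,e^m\le s^re^m$, we get

$$2^rN_{m,r}\le d^{4m/\rho}(32ms^2\ell)^r\le\big(32e\,s^3\ell\,d^{4/\rho}\big)^m.$$

Trivially, $2^rN_{m,r}\le(2sd)^m$ as well. So $2^rN_{m,r}\le K^m$ for some $K$ with $\log K\lesssim\rho^{-1}\log d+\log(2D)$.

By Lemma B.1, the probability that $\mathcal E$ holds and $S_*$ fails to beat some alternative is at most

$$\sum_{m\ge1}m\Big(Ke^{-n\lambda\beta_{\min}^2/(128\sigma^2)}\Big)^m.$$

Under (4) the expression in parentheses is at most $\delta/8$, so the sum is at most $\delta/2$. This proves the first claim.

For $\theta=1/10$, condition (4) implies (3). The second claim now follows from Theorem 4.1, because a member of the list that beats all the others wins the tournament. ∎

## Appendix C. Proof of Theorem 4.3

We use the following consequence of Fano's inequality, or of Le Cam's two-point bound when $N=2$. Suppose that $N\ge2$ models have distinct supports, and that each has single-sample KL divergence at most $\alpha$ to a common model. If $n\alpha\le c\log N$, every estimator errs with probability at least $1/4$ on one of them.

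For the first term of $n_*$, take $\Sigma=I$. Let $\beta$ equal $\beta_{\min}$ on $[s-1]\cup\{j\}$, for $j\ge s$. Here $N=d-s+1$ and $\alpha=\beta_{\min}^2/(2\sigma^2)$.

For the second term, put $g=\lfloor s/2\rfloor$ and $K=\sqrt{3\rho}$. Let $m$ be the largest integer with $2K^{2m}\le\kappa$ and $g(m+1)\le d-1$. The assumptions give $m\ge2$ and $m\gtrsim\min\{\ell,d/s\}$.

With independent standard normal $h,\xi_0,\dots,\xi_m$, define a block of covariates

$$X_a=K^ah+\sqrt\lambda\,\xi_a,\qquad a=0,\dots,m.$$

Its covariance dominates $\lambda I$, and its variances lie in $[1,\kappa]$. For $a\ge1$,

$$\operatorname{var}(X_a\mid X_0,\dots,X_{a-1})\ge\frac{K^{2a}}{1+\rho\sum_{b<a}K^{2b}}\ge\frac{K^{2a}}{3\rho K^{2a-2}}=1.$$

So the block is an SEM in the order $0,\dots,m$, with noise variances at least 1. Take $g$ independent blocks, and let the remaining covariates be independent standard normals. Then $\Sigma\in\Omega$ and $\Sigma\succeq\lambda I$.

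In each block choose $a<m$. Give $X_a$ the coefficient $\beta_{\min}$, and give $X_m$ the coefficient $(2-K^{a-m})\beta_{\min}$. If $s$ is odd, add one fixed parent outside the blocks. The block contributes

$$\beta_{\min}\Big[2K^mh+\sqrt\lambda\big(\xi_a+(2-K^{a-m})\xi_m\big)\Big]$$

to $Y$. The term in $h$ does not depend on $a$. Changing $a$ in one block therefore costs at most $3\lambda\beta_{\min}^2/(2\sigma^2)$ in KL divergence.

Start from $a=0$ in every block and change at most one block. This gives $N=1+g(m-1)$ models with distinct supports. Since $N\ge2$ and $N\gtrsim D$, we have $\log N\gtrsim\log D$. The larger of the two lower bounds is of order $n_*$. ∎

## Appendix D. Proofs of the corollaries

**Corollary 4.4.** Choose $\theta$ with $(1-7\theta)^2(1+a/2)>1$, and take $R=R_0$ and $\delta=1/\log d$. Build $\mathcal L$ from $\lceil(1+a/2)n_0\rceil$ observations. Condition (3) holds for large $d$, and $N_0=O(\log d)=o(n_0)$. By Theorem 4.1, the list has bounded length and contains $S_*$ with probability tending to one.

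Run the tournament on the remaining $n'\ge an_0/3$ observations. Since $n'/\log d\to\infty$, the event $\mathcal E$ has probability tending to one. By Lemmas 2.1 and B.1, the conditional error probability is at most
$$|\mathcal L|\,2^s\exp\big(-n'\lambda_0\beta_{\min}^2/(64\sigma^2)\big)\to0.$$

For the converse, use the first family in Appendix C. The mutual information between $j$ and the data is at most $n\beta_{\min}^2/(2\sigma^2)\le(1-a)\log d$. Fano's inequality gives error probability at least $a-o(1)$. ∎

**Corollary 4.5.** Put $a=\lambda_0\beta_{\min}^2$. Let $A$ be an ancestral set, let $j\notin A$, and let $T\subseteq A$ have size at most $s$. The noise $\epsilon_j$ is independent of $X_A$ and $X_{\mathrm{pa}(j)}$. So $\operatorname{var}(X_j\mid X_T)$ equals 1 if $T\supseteq\mathrm{pa}(j)$. Otherwise it is at least $1+a$, by Lemma 2.1.

Say that $T$ *passes* if $\|\Pi_T^\perp X_j\|^2/n\le1+a/2$. When $n\ge Csa^{-2}\log(d/\delta)$, $\chi^2$ concentration and a union bound show that, with probability at least $1-\delta/2$, exactly the supersets of $\mathrm{pa}(j)$ pass.

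Start with $A=\emptyset$. In each round, compute the list for the regression of each $X_j$, $j\notin A$, on $X_A$, using $\theta=1/10$ and $R=R_0$. Add to $A$ all nodes whose list contains a passing set, and report the smallest such set as the parents.

If $\mathrm{pa}(j)\subseteq A$, Theorem 4.1 places $\mathrm{pa}(j)$ in the list. If not, no set passes. Until an error occurs, the sets $A$ are the deterministic unions of the first layers of the DAG. A union bound over at most $d^2$ regressions, each at level $\delta/(2d^2)$, completes the proof. ∎

## Appendix E. Proof of Theorem 5.1

**Encoding.** Take a constraint satisfaction instance with a unique solution. Create one group of vectors for each variable, indexed by its values, and one for each constraint, indexed by its satisfying tuples. For each incidence of a variable and a constraint, use a block of coordinates holding the binary name of the value, with opposite signs in the two groups. Solutions then correspond to choices of one vector per group with sum zero.

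Let there be $K$ groups and $m$ vectors. Append to each vector the indicator of its group. Call the resulting columns $a_e$ and their matrix $A$, and put $b=(0,\mathbf 1_K)$. Let $S_0$ be the set of columns given by the solution.

Suppose that $\alpha$ has at most $K$ nonzero entries and $\|A\alpha-b\|_\infty<1/(2K)$. Then it has exactly one nonzero entry in each group, within $1/(2K)$ of 1. Rounding these entries to 1 leaves an integer residual of sup norm less than 1, which must vanish. Hence every $K$-sparse $\alpha$ with support different from $S_0$ satisfies

$$\|A\alpha-b\|^2\ge1/(4K^2). \tag{7}$$

Let $W,\xi,\xi'$ be independent standard Gaussian vectors, and put $\omega^2=1/(100nK)$. In both parts, pad with independent standard normal covariates so that $s\le d/2$.

**Part 1.** Put $X_e=a_e^\top W+\omega\xi_e$ and $Y=\sum_{e\in S_0}X_e+\epsilon$, so that $s=K$. By (7) this model is $1/(4s^3)$-separated. Replacing $Y$ by $b^\top W+\epsilon$ changes the law of the sample by at most $nK\omega^2/2$ in KL divergence, and hence by at most $1/20$ in total variation. The modified sample can be generated without knowing $S_0$. So the algorithm finds $S_0$ with probability above $1/2$.

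Apply this to multicoloured $k$-Clique on $N$ vertices. Here $K=k+\binom k2$, and the variances are $O(s\log d)$. To make the solution unique, keep each vertex of colour $i$ with probability $2^{-j_i}$, where $j_i$ is uniform on $\{0,\dots,\lceil\log_2N\rceil\}$. Expose the colours one at a time. At each step, with probability at least $c/\log N$, exactly one vertex of that colour lying in a remaining clique survives. So if a clique exists, a unique one survives with probability at least $(c/\log N)^k$. Outputs can be verified, so $(C\log N)^k\le k^{O(k)}N$ repetitions suffice.

**Part 2.** Put $X_e=a_e^\top W+\xi_e$ and $Z_e=\xi_e/\omega+\xi_e'$. List all the $X_e$ before the $Z_e$. Each successive conditional variance is at least 1, so this is an SEM with $\sigma_{\min}=1$ and $\kappa=\mathrm{poly}(n,d)$. Let

$$Y=\sum_{e\in S_0}X_e+\sum_e\big(2-\omega\mathbb 1\{e\in S_0\}\big)Z_e+\epsilon=b^\top W+2\sum_eZ_e-\omega\sum_{e\in S_0}\xi_e'+\epsilon,$$

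so that $s=m+K$.

An alternative $T$ that omits some $Z_e$ has $\Delta(T)\ge1$, because of the term $\xi_e'$. Any other alternative contains at most $K$ of the $X_e$, and these do not form $S_0$, so (7) applies. The model is therefore $1/(4s^3)$-separated.

As before, dropping $\omega\sum_{e\in S_0}\xi_e'$ changes the sample by at most $1/20$ in total variation and removes all dependence on $S_0$. The algorithm therefore solves uniquely satisfiable 3-SAT instances in randomized polynomial time. By Valiant and Vazirani (1986), this implies $\mathrm{NP}=\mathrm{RP}$. ∎
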